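\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\st}{\mathfrak s}
\newcommand{\cof}{\operatorname{cof}}
\begin{document}
\title{TOTAL ENERGY OF UNIVERSES WITHOUT SYMMETRY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the energy (matter plus field) given by the symmetric energy-momentum complexes of Landau and Lifshitz, Papapetrou, and Weinberg in an arbitrary smooth space-time. Take any compact region, however large, that is covered by one chart with spacelike time slices. We prove that it carries smooth coordinates in which all three energy densities vanish identically. Xulu obtained this vanishing for Bianchi type I universes, and later authors for other special metrics. The present result includes all nine Bianchi types and inhomogeneous models, and assumes no symmetry, analyticity or field equation. We also show that for a generic metric the momentum densities cannot be made to vanish as well. Agreement of the three complexes on zero energy therefore cannot test Tryon's proposal unless the coordinates are fixed on independent grounds.
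\end{abstract}

\section{Introduction}

Albrow (1973) and Tryon (1973) suggested that the net energy of the Universe is zero, as one would expect if it began as a fluctuation of the vacuum. Rosen (1994) and Johri \emph{et al.} (1995) tested this on Friedmann-Robertson-Walker (FRW) models with energy-momentum complexes, which combine the contributions of matter and gravitation. Banerjee and Sen (1997) found that Einstein's complex gives zero energy density in Bianchi type I universes. Xulu (2000) obtained zero energy and momentum densities in the same models from the complexes of Landau and Lifshitz, Papapetrou, and Weinberg, and took their agreement as support for Tryon.

Later work proceeded one family of metrics at a time. Radinschi (2001) found zero energy with the same three complexes for a type VI$_0$ universe. Mishra \emph{et al.} (2016) treated diagonal metrics of types III and VI$_h$ in the usual comoving coordinates, where the Landau-Lifshitz and Papapetrou energies are negative unless the spatial exponents in the metric cancel. Nester, So and Vargas (2008) covered all Bianchi types with a tetrad expression, and obtained zero energy for class A and negative energy for class B. Outside homogeneous cosmology, several complexes agree on Kerr-Schild metrics (Aguirregabiria \emph{et al.} 1996), and Weinberg's energy and momentum densities vanish on Painlev\'e-Gullstrand slices of spherical space-times (Herrero and Morales-Lladosa 2010). For general metrics, Ferrando \emph{et al.} (2007) and Lapiedra and Morales-Lladosa (2010) studied special Gauss coordinates. In those of the latter paper the integrated Weinberg three-momenta vanish, but the energy need not.

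That the complexes depend on the coordinates has been known since Schr\"odinger (1918) and Bauer (1918), and Garecki (2006) raised this objection against the cosmological results. The objection does not explain why three different complexes should vanish together throughout a region. Such a coincidence requires the coordinate functions to satisfy three nonlinear partial differential equations on the whole region, and one might expect this to single out special geometries. We show that it does not. To our knowledge no such result has been obtained for general metrics.

The proof adds rapid oscillations to the coordinates. We borrow corrugations and smoothing from Nash (1954, 1956), convex integration from Gromov (1986), an iteration for the amplitudes from K\"all\'en (1978), and the cancellation of an error by the mean stress of waves from De Lellis and Sz\'ekelyhidi (2013). The steps we need are proved below. Latin indices run over $0,\dots,3$ and Greek indices over $1,2,3$. The signature is $(+,-,-,-)$ and the units are geometrized.

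\section{Space-times and coordinates}

We consider line elements
\begin{equation}
ds^2=N^2dt^2-h_{\alpha\beta}(dY^\alpha+b^\alpha dt)(dY^\beta+b^\beta dt),
\label{metric}
\end{equation}
with $N>0$ and $h=(h_{\alpha\beta})$ positive definite. We call a matrix $g_{ij}$ of this form \emph{admissible}. The three complexes are denoted by $L^{ij}$, $\Omega^{ij}$ and $W^{ij}$.

\begin{theorem}
Let (\ref{metric}) be a smooth metric on an open subset of $\R^4$, and let $K$ be a compact subset. There are smooth coordinates $x^i$ on a neighbourhood of $K$, with spacelike hypersurfaces $x^0=\mathrm{const}$, in which
\begin{equation}
L^{00}=\Omega^{00}=W^{00}=0
\label{main}
\end{equation}
at every point. The function $x^0$ can be taken arbitrarily close to $t$ in $C^1(K)$.
\end{theorem}

The proof is completed in Section VIII. By cutting off $N$, $b$ and $h$ away from $K$, we may assume that the metric is admissible on all of $\R^4$ and constant outside a compact set. We write $\|f\|_j$ for the largest supremum norm of the derivatives of $f$ of order at most $j$, and $C_b^\infty$ for the functions with all these norms finite. Equation (\ref{main}) is unaffected if the metric, or all four coordinates, are multiplied by a constant.

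We look for coordinates of the form
\begin{equation}
x^0=y^0,\qquad x^1=c\,e^{y^1},\qquad x^2=c\,e^{y^2},\qquad x^3=c^2e^{y^3},
\label{exp}
\end{equation}
with $c$ large. Put $D_\alpha=\partial/\partial y^\alpha$ and $\Pi=x^1x^2x^3$. Since $D_\alpha=x^\alpha\partial/\partial x^\alpha$, we have for any exponent $d$
\begin{equation}
\sum_{\alpha,\beta}\frac{\partial^2(x^\alpha x^\beta\Pi^{-d}S^{\alpha\beta})}{\partial x^\alpha\partial x^\beta}
=\Pi^{-d}\sum_{\alpha,\beta}(D_\alpha+1-d)(D_\beta+1-d+\delta_{\alpha\beta})S^{\alpha\beta}.
\label{euler}
\end{equation}
The operators $D_\alpha\pm1$ have inverses bounded in every $\|\cdot\|_j$, given by convolution with one-sided exponentials. We shall meet five weights,
\begin{equation}
\varpi_\alpha=(x^\alpha)^{-2},\qquad \varpi_4=(x^2/x^3)^2,\qquad\varpi_5=(x^1/x^3)^2 .
\label{weights}
\end{equation}
On bounded sets of $y$ they tend to zero with all their derivatives as $c\to\infty$. Until Section VIII we let $\varpi$ be any small function in $C_b^\infty$.

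The next three sections express the energy densities as nonzero multiples of $\D_LA_L$, $\D_\Omega A_\Omega$ and $\D_WA_W$. Each $A$ is a symmetric $3\times3$ matrix depending algebraically on the weights and on the metric components in the coordinates $y$. Each $\D$ is a linear second-order operator in the $D_\alpha$. We write $A=(A_L,A_\Omega,A_W)$, which has 18 components, and $\D A$ for the three expressions together.

Given an admissible metric $G\in C_b^\infty$, we pull it back by $y\mapsto y+u(y)$ to obtain
\[
g_u=(1+\partial u)^T\,G(y+u)\,(1+\partial u).
\]
Let $A[u]$ be the value of $A$ for $g_u$. The equation to be solved is
\begin{equation}
\D A[u]=0 .
\label{eq}
\end{equation}

The \emph{state} $\st$ at a point consists of $G,\partial G,\partial^2G$ at $y+u$ and of $\partial u,\partial^2u,\varpi$ at $y$. We denote by $\st_G$ the state with all entries except $G$ equal to zero. It is a \emph{model state} if the spatial block of $G$ is diagonal, $h=\mathrm{diag}(h_1,h_2,h_3)$.

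Two objects depend smoothly on the state. The \emph{symbol} $\sigma(\st,k)$ is the $3\times4$ matrix obtained by linearizing (\ref{eq}), keeping the highest derivatives in each row, and replacing $\partial/\partial y^i$ by $k_i$. The \emph{stress} $B(\st;\gamma\otimes k)$ is the coefficient of $\tau^2$ in $A$ when $\tau\gamma\otimes k$ is added to $\partial u$. We now compute both at a model state.

Let $n=(\partial_0-b^\alpha\partial_\alpha)/N$ be the unit normal to the slices. Write $k=(k_0,\kappa)$ and $\gamma=an+\xi$, with $\xi$ spatial, and put
\[
v=h\xi,\quad \omega=k(n),\quad w=b/N,\quad s=\kappa\cdot w,\quad X=\kappa\cdot\xi,\quad p_\alpha=\kappa_\alpha^2 .
\]
Dots denote contraction, and $|\xi|$, $|\kappa|$ are taken with $h$. The spatial metric changes to
\begin{equation}
h+\tau(\kappa\otimes v+v\otimes\kappa)+\tau^2(|\xi|^2-a^2)\,\kappa\otimes\kappa .
\label{htau}
\end{equation}
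For $\alpha<\beta$ define, without summation,
\[
E_{\alpha\beta}S=(D_\alpha^2-D_\alpha)S_{\beta\beta}+(D_\beta^2-D_\beta)S_{\alpha\alpha}-2(D_\alpha-1)(D_\beta-1)S_{\alpha\beta}.
\]
On $S_{\mu\nu}=D_\mu v_\nu+D_\nu v_\mu$ the third derivatives cancel, leaving
\begin{equation}
E_{\alpha\beta}S=2(D_\alpha^2-D_\alpha)v_\beta+2(D_\beta^2-D_\beta)v_\alpha .
\label{E}
\end{equation}

\section{The Landau and Lifshitz energy-momentum complex}

The complex of Landau and Lifshitz (1987) is
\[
L^{ij}=\frac1{16\pi}\big[-g\,(g^{ij}g^{kl}-g^{ik}g^{jl})\big]_{,kl}.
\]
For $i=j=0$ the bracket vanishes if $k$ or $l$ is zero, and its spatial part is $-\cof h=-(\det h)h^{-1}$. Transforming to the coordinates $y$ and using (\ref{euler}) with $d=2$, we get $16\pi L^{00}=-\Pi^{-2}\D_LA_L$, where
\[
A_L=\cof h,\qquad \D_LS=\sum_{\alpha,\beta}(D_\alpha-1)(D_\beta-1+\delta_{\alpha\beta})S^{\alpha\beta}.
\]
The undifferentiated term of $\D_LS$ is $2l_L(S)$, with $l_L(S)=S^{12}+S^{13}+S^{23}$. A right inverse $\mathcal I_L$ of $\D_L$, bounded in every $\|\cdot\|_j$, is given by $S^{12}=S^{21}=\frac12(D_1-1)^{-1}(D_2-1)^{-1}f$ with all other entries zero.

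Put $(S\times S')^{\alpha\beta}=\epsilon^{\alpha\mu\rho}\epsilon^{\beta\nu\sigma}S_{\mu\nu}S'_{\rho\sigma}$, so that $\cof h=\frac12h\times h$. Second derivatives of $h$ enter $\D_LA_L$ only through $\epsilon^{\alpha\mu\rho}\epsilon^{\beta\nu\sigma}h_{\rho\sigma}D_\alpha D_\beta h_{\mu\nu}$. Third derivatives of $u$ drop out of this by antisymmetry. Hence $\D_LA_L[u]$ is of second order in $u$, for every $G$.

For constant diagonal $h$ we have $\D_L(h\times S)=(h_3E_{12}+h_2E_{13}+h_1E_{23})S$. Equations (\ref{E}) and (\ref{htau}) then give
\begin{align}
\tfrac12\sigma_L\gamma&=h_3(p_1v_2+p_2v_1)+h_2(p_1v_3+p_3v_1)+h_1(p_2v_3+p_3v_2),\label{sL}\\
B_L&=(|\xi|^2-a^2)\,h\times(\kappa\otimes\kappa)-z\otimes z,\qquad z=\kappa\times v.\label{BL}
\end{align}

\section{The energy-momentum complex of Papapetrou}

With $\eta$ the Minkowski matrix, the complex of Papapetrou (1948) is
\[
\Omega^{ij}=\frac1{16\pi}\big[\sqrt{-g}\,(g^{ij}\eta^{kl}-g^{ik}\eta^{jl}+g^{kl}\eta^{ij}-g^{jl}\eta^{ik})\big]_{,kl}.
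\]
For $i=j=0$ the bracket is again purely spatial, and equals $\sqrt{-g}\,(g^{\alpha\beta}-g^{00}\delta^{\alpha\beta})$. Equation (\ref{euler}) with $d=1$ gives $16\pi\Omega^{00}=-\Pi^{-1}\D_\Omega A_\Omega$, where
\[
A_\Omega^{\alpha\beta}=\sqrt{-g}\,(\varpi_\alpha\delta^{\alpha\beta}g^{00}-g^{\alpha\beta}),\qquad
\D_\Omega S=\sum_{\alpha,\beta}D_\alpha D_\beta S^{\alpha\beta}+\sum_\alpha D_\alpha S^{\alpha\alpha}.
\]
This row of (\ref{eq}) is of third order in $u$. The operator $\D_\Omega$ has no undifferentiated term, but it can be inverted boundedly on divergences:
\begin{equation}
\D_\Omega\,\mathrm{diag}\big((D_\alpha+1)^{-1}f^\alpha\big)=\sum_\alpha D_\alpha f^\alpha .
\label{IO}
\end{equation}

Under the substitution $1+\tau\gamma\otimes k$, the density $\mathfrak g=\sqrt{-g}\,g^{-1}$ becomes
\[
(1+\tau k(\gamma))\,\mathfrak g-\tau(\gamma\otimes\mathfrak gk+\mathfrak gk\otimes\gamma)+\frac{\tau^2\,\mathfrak g(k,k)}{1+\tau k(\gamma)}\,\gamma\otimes\gamma .
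\]
We insert $g^{-1}=n\otimes n-h^{-1}$ and note that the spatial components of $\gamma$ are $\xi-aw$. With $Q=s^2+|\kappa|^2$, this gives
\begin{align}
\sigma_\Omega\gamma&=\sqrt{-g}\,\big[(\omega Q+2s|\kappa|^2)\,a-(Q+2\omega s)X\big],\label{sO}\\
B_\Omega&=\sqrt{-g}\,(|\kappa|^2-\omega^2)\,(\xi-aw)\otimes(\xi-aw).\label{BO}
\end{align}

\section{The Weinberg energy-momentum complex}

Let $\phi_{ij}=g_{ij}-\eta_{ij}$, and move indices with $\eta$. The complex of Weinberg (1972) is
\[
W^{jk}=\frac1{16\pi}\partial_i\big[(\partial^i\phi^l_l-\partial_l\phi^{li})\eta^{jk}-(\partial^j\phi^l_l-\partial_l\phi^{lj})\eta^{ik}+\partial^j\phi^{ik}-\partial^i\phi^{jk}\big].
\]
In the coordinates $x$ its energy density is
\[
16\pi W^{00}=-\sum_{\alpha<\beta}\big(\partial_\alpha^2h_{\beta\beta}+\partial_\beta^2h_{\alpha\alpha}-2\partial_\alpha\partial_\beta h_{\alpha\beta}\big).
\]
In the coordinates $y$ the summand becomes $(x^\alpha x^\beta)^{-2}E_{\alpha\beta}h$. Thus $16\pi W^{00}=-(x^1x^2)^{-2}\D_WA_W$, where
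\[
A_W=h,\qquad \D_W=E_{12}+\varpi_4E_{13}+\varpi_5E_{23}.
\]
Third derivatives of $u$ cancel in each $E_{\alpha\beta}h$, so this row is of second order. For $\varpi=0$ the undifferentiated term of $\D_WS$ is $-2l_W(S)$, with $l_W(S)=S_{12}$. The operator $\mathcal I_W=-\mathcal I_L$ is a right inverse of $\D_W$ whatever the weights. At a model state,
\begin{equation}
\tfrac12\sigma_W\gamma=p_1v_2+p_2v_1,\qquad B_W=(|\xi|^2-a^2)\,\kappa\otimes\kappa .
\label{sW}
\end{equation}
For a triple $S=(S_L,S_\Omega,S_W)$ we write $l(S)=(l_L(S_L),l_W(S_W))\in\R^2$.

\section{Coordinate waves}

We call $k$ \emph{regular} at a state if $\sigma(\st,k)$ has rank three. Regularity is an open condition and does not depend on the length of $k$. It requires $\kappa\ne0$, because the rows $L$ and $W$ contain only spatial derivatives of $u$. A regular $k$ determines, up to a factor, a polarization $\gamma$ with $\sigma\gamma=0$, and hence a stress.

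\begin{lemma}
At a model state the stresses of the regular covectors span $\R^{18}$. The convex cone generated by their images under $l$ is $\R^2$.
\end{lemma}

\begin{proof}
Put $p_\pm=h_2p_1\pm h_1p_2$. By (\ref{sL}), (\ref{sO}) and (\ref{sW}), $k$ is regular if $p_+\neq0$ and $\omega Q+2s|\kappa|^2\ne0$. Its polarization is then
\[
v=(p_1p_+,\,-p_2p_+,\,-p_3p_-),\qquad
a=a_\infty+\frac{X(|\kappa|^2-s^2)^2}{Q\,(\omega Q+2s|\kappa|^2)},\qquad a_\infty=\frac{2sX}{Q}.
\]
In particular $\xi$ and $X$ are polynomials in $\kappa$. On the line $\kappa=(\sqrt{h_1},-\sqrt{h_2},\kappa_3)$ we have $p_-=0$, and $X=p_+(\sqrt{h_1}+\sqrt{h_2})$ is a nonzero constant. On that line $Q$ is quadratic in $\kappa_3$, so $Q$ does not divide $X$. We take $\kappa$ in the dense set where $p_+X(|\kappa|^2-s^2)\neq0$, and let $\omega$ vary freely.

Suppose that a triple of symmetric forms $(F_L,F_\Omega,F_W)$ annihilates all the stresses. With $F'=F_W+h\times F_L$, equations (\ref{BL}), (\ref{BO}) and (\ref{sW}) give
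\begin{equation}
(|\xi|^2-a^2)F'(\kappa,\kappa)-F_L(z,z)+\sqrt{-g}\,(|\kappa|^2-\omega^2)F_\Omega(\xi-aw,\xi-aw)=0 .
\label{ann}
\end{equation}
As $\omega\to\infty$, the first two terms stay bounded and $a-a_\infty$ is exactly of order $1/\omega$. The quadratic polynomial $a\mapsto F_\Omega(\xi-aw,\xi-aw)$ must therefore vanish to second order at $a_\infty$. That is,
\[
F_\Omega(\xi,w)=a_\infty F_\Omega(w,w),\qquad F_\Omega(\xi,\xi)=a_\infty^2F_\Omega(w,w).
\]
If $F_\Omega(w,w)\ne0$, then $s$ is a nonzero linear form in $\kappa$, and the first equation shows that $Q$ divides $sX$. But $Q$ is a positive definite quadratic form in three variables, hence irreducible, and it divides neither factor. So $F_\Omega(w,w)=0$ and $F_\Omega(\xi,\xi)=0$. The ratios $v_2/v_1$ and $v_3/v_1$ vary independently with $\kappa$, and therefore $F_\Omega=0$.

Since $a$ varies with $\omega$, (\ref{ann}) now gives $F'=0$ and $F_L(z,z)=0$. Here
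\[
z=-\kappa_1\kappa_2(\kappa_1+\kappa_2)p_+\,(0,0,1)+\kappa_3\,p_+\,(p_2,p_1,0)+\kappa_3^2\,p_-\,(-\kappa_2,\kappa_1,0).
\]
The coefficient of $\kappa_3^4$ in $F_L(z,z)$ shows that the entries $11$, $12$, $22$ of $F_L$ vanish. The coefficient of $\kappa_3^0$ removes the entry $33$, and that of $\kappa_3$ removes $13$ and $23$. Thus $F_L=F_W=0$, which proves the first statement.

As $\omega$ approaches the pole of $a$,
\[
l(B)/a^2\longrightarrow(h_3\kappa_1\kappa_2+h_2\kappa_1\kappa_3+h_1\kappa_2\kappa_3,\ -\kappa_1\kappa_2).
\]
Every nontrivial linear combination of these two quadratic forms takes both signs. The cone therefore lies in no closed half-plane, and so it is $\R^2$.
\end{proof}

From now on $\K$ is a compact set of admissible matrices with diagonal spatial block.

\begin{lemma}
There are $\rho_0>0$, finitely many covectors $k^{(j)}$, a smooth function $R_+(G)\in\R^{18}$ near $\K$ with $l(R_+)=0$, and smooth vectors $V_j(\st,S)$ with the following properties. If $(\st,S)$ is within $\rho_0$ of $(\st_G,R_+(G))$ for some $G\in\K$, then
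\begin{equation}
\sigma(\st,k^{(j)})V_j=0,\qquad \sum_jB(\st;V_j\otimes k^{(j)})=S .
\label{dec}
\end{equation}
Moreover $V_j$ vanishes unless $\st$ lies in a compact set $\mathcal S_j$ on which $k^{(j)}$ and all $k^{(j)}\pm k^{(i)}$, $i<j$, are regular.
\end{lemma}

\begin{proof}
Fix $G_0\in\K$. By Lemma 1 there are finitely many regular covectors whose stresses $B_j$ span $\R^{18}$ and satisfy $l(\sum r_jB_j)=0$ with all $r_j>0$. To get them, start with a spanning family and add stresses that cancel its image under $l$.

The polarizations $\gamma_j$ extend smoothly to nearby states. For $G$ near $G_0$ we can choose smooth $r_j(G)>0$ such that $R_0(G)=\sum r_j(G)B_j(\st_G)$ still satisfies $l(R_0)=0$. By spanning, every $S'$ near $R_0(G)$ can be written as $\sum r_j(\st,S')B_j(\st)$, with smooth positive coefficients, for $\st$ near $\st_G$.

Cover $\K$ by finitely many such patches, labelled by $\iota$. Take subordinate functions $\chi_\iota(G)$ with $\sum\chi_\iota^2=1$ near $\K$, and put $R_+=\sum\chi_\iota^2R_\iota$. On patch $\iota$ decompose $S'=R_\iota+S-R_+$ and take the vectors $\chi_\iota\sqrt{r_j}\,\gamma_j$. Listed together, these satisfy (\ref{dec}) if $\rho_0$ is small.

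Finally, multiply the $k^{(j)}$ by rapidly increasing constants and divide the $V_j$ by the same constants. This preserves (\ref{dec}). It also makes the direction of $k^{(j)}\pm k^{(i)}$, $i<j$, as close as we wish to that of $k^{(j)}$.
\end{proof}

\section{From approximate to exact solutions}

We now show that a small defect close to a positive multiple of $R_+$ can be removed exactly.

\begin{lemma}
For every sufficiently small $\rho>0$ there are $\delta_0>0$ and an integer $j_0$, depending only on $\K$ and $\rho$, with the following property. Let $G,\varpi,R\in C_b^\infty$ and $0<\delta\le\delta_0$. Suppose that the values of $G$ are within $\rho$ of $\K$, that $\|\partial G\|_{j_0}+\|\varpi\|_{j_0}\le\rho$, and that
\[
\D(A[0]+R)=0,\qquad \|R-\delta R_+(G)\|_{j_0}\le\rho\delta .
\]
Then (\ref{eq}) has a solution $u\in C_b^\infty$ with $\|u\|_3\le\rho$.
\end{lemma}

\begin{proof}
We write $R_+$ for $R_+(G(y))$. Given $\mu>1$ and an integer $M\ge20$, put $\delta=\mu^{-M}$ and $J=100M$. We say that $(u,R)$ has \emph{level} $(\mu,M)$ if $\D(A[u]+R)=0$ and
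\begin{equation}
\|u\|_3\le\rho-\mu^{-1},\quad \|u\|_{3+j}\le\mu^j,\quad \|R-\delta R_+\|_j\le\rho\,\delta\mu^j\qquad(0\le j\le J).
\label{level}
\end{equation}

\emph{Claim.} Let $\mu\ge\mu_*(M)$, $\mu'=\mu^{11/10}$ and $M'\in\{M,M+1\}$. From a pair of level $(\mu,M)$ one can construct a pair $(u',R')$ of level $(\mu',M')$ with $\|u'-u\|_j\le\mu^{-2}$ for $j\le M/4$. The threshold $\mu_*(M)$ depends only on $\K,\rho,M$ and on bounds for finitely many derivatives of $G$ and $\varpi$, the number of these depending only on $M$.

The claim implies the lemma. For suitable $j_0$ and $\delta_0$, the pair $(0,R)$ has level $(\delta^{-1/20},20)$ and $\delta^{-1/20}\ge\mu_*(20)$. Apply the claim repeatedly, raising $M$ by one whenever the new $\mu$ exceeds $\mu_*(M+1)$. Then $M\to\infty$, the functions $u$ converge in every $\|\cdot\|_j$, and $\|R\|_2\to0$. The limit solves (\ref{eq}).

To prove the claim, put
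\[
\nu=\mu^{31/30},\qquad\lambda=\mu^{32/30},\qquad\delta'=(\mu')^{-M'} .
\]
Then $(\mu/\nu)^J=(\nu/\lambda)^J=\delta^{10/3}$ and $\lambda^3\le\delta^{-1/3}$. We write $f=O_\nu(r)$ if $\|f\|_j\le C_jr\nu^j$ for all $j$, and define $O_\lambda$ in the same way. The constants are independent of $\mu$ and of $(u,R)$, and each involves only finitely many derivatives of $G$ and $\varpi$. Below, only finitely many of them must be absorbed by taking $\mu$ large.

\emph{Step 1: smoothing.} Let a bar denote convolution, at scale $1/\nu$, with a real Schwartz function whose Fourier transform equals one near the origin. Then
\[
\|\bar f\|_{i+j}\le C\nu^j\|f\|_i,\qquad \|f-\bar f\|_j\le C\nu^{j-J}\|f\|_J\quad(j\le J).
\]
For $T=A[u]+R$, (\ref{level}) and the chain rule give $\|T\|_j\le C\mu^j$ for $j\le J$. Hence
\[
\|T-\bar T\|_2\le C\delta^3,\qquad \|u-\bar u\|_j\le C\delta^{10/3}\nu^j\quad(j\le J).
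\]
The operators $\D_L$ and $\D_\Omega$ have constant coefficients, so they annihilate the corresponding components of $\bar T$. Subtract $\mathcal I_W\D_W\bar T_W=\mathcal I_W\D_W(\bar T-T)_W$ from the remaining component. We obtain $\tilde T$ with $\D\tilde T=0$ and $\|\tilde T-T\|_0\le C\delta^3$.

Put $\tilde R=\tilde T-A[\bar u]$. The difference $\tilde R-\bar R$ is $O_\nu(\nu^2)$ and has supremum at most $C\delta^3$. By the interpolation inequality $\|f\|_j^2\le C\|f\|_0\|f\|_{2j}$ it is $O_\nu(\nu\delta^{3/2})$. Also $\bar R=O_\nu(\delta)$. It follows that, for large $\mu$,
\[
S_*=(\tilde R-\delta'R_+)/\delta=O_\nu(1),\qquad\|S_*-R_+\|_0\le2\rho .
\]
Let $\st(y)$ be the state of $\bar u$. Both $\st$ and $\partial^3\bar u$ are $O_\nu(1)$. If $\rho$ is small compared with $\rho_0$, the pair $(\st,S_*)$ is everywhere within $\rho_0/2$ of the set named in Lemma 2.

\emph{Step 2: the linear problem.} Expand
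\[
A[\bar u+f]=A[\bar u]+A'f+A''(f,f)+\cdots
\]
in powers of $(f,\partial f)$. The part of $A''$ that involves only $\partial f$ is $B$. Let $\Lambda$ multiply the rows $L$ and $W$ by $(i\lambda)^{-2}$ and the row $\Omega$ by $(i\lambda)^{-3}$. The orders found in Sections III--V give
\[
\Lambda e^{-i\lambda k\cdot y}\,\D A'(Ue^{i\lambda k\cdot y})=(\sigma+\mathcal M)U,
\]
where $\sigma=\sigma(\st,k)$ and the differential operator $\mathcal M$ takes $O_\nu(r)$ to $O_\nu(r\nu/\lambda)$.

Suppose that $k$ is regular on $\mathcal S_j$, and consider functions supported where $\st\in\mathcal S_j$. On these define
\[
\sigma^\dagger=\sigma^T(\sigma\sigma^T)^{-1},\qquad\mathcal G_k=\sigma^\dagger\sum_{m<J}(-\mathcal M\sigma^\dagger)^m .
\]
This differential operator preserves supports and the classes $O_\nu(r)$, and
\begin{equation}
(\sigma+\mathcal M)\mathcal G_kf=f+O_\nu(r\delta^{10/3})\qquad\text{for }f=O_\nu(r).
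\label{par}
\end{equation}

\emph{Step 3: the main waves.} Let $S=O_\nu(1)$ be uniformly close to $S_*$. Put $V_j=V_j(\st,S)$ and $U_j=V_j-\mathcal G_{k^{(j)}}\mathcal MV_j$. By (\ref{dec}) and (\ref{par}), $(\sigma+\mathcal M)U_j=O_\nu(\delta^{10/3})$. Define
\[
u_1=\sqrt{\delta/2}\,\sum_j\Big(\frac{U_j}{i\lambda}e^{i\lambda k^{(j)}\cdot y}+\text{c.c.}\Big).
\]
By (\ref{dec}), the terms of $A''(u_1,u_1)$ that carry no exponential add up to $\delta(S+\mathcal E(S))$. Each term of $\mathcal E$ contains a factor $1/\lambda$, $\lambda^{-1}\partial$ or $\mathcal M$. Hence $\mathcal E(S)=O_\nu(\nu/\lambda)$, and
\[
S-S'=O_\nu(r)\quad\text{implies}\quad\mathcal E(S)-\mathcal E(S')=O_\nu(r\nu/\lambda).
\]
Set $S_0=S_*$ and $S_{m+1}=S_*-\mathcal E(S_m)$. The iterates stay within $C\nu/\lambda$ of $S_*$. We choose $S=S_J$, for which
\[
S+\mathcal E(S)=S_*+O_\nu(\delta^{10/3}).
\]

\emph{Step 4: the harmonics.} The other terms of $A''(u_1,u_1)$ have the form $C_ke^{i\lambda k\cdot y}$ with $C_k=O_\nu(\delta)$. Here $k$ is $\pm2k^{(j)}$ or $\pm k^{(j)}\pm k^{(i)}$ with $i<j$, and $C_k$ is supported where $\st\in\mathcal S_j$. By Lemma 2, $k$ is regular there. We may therefore define the real function
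\[
u_2=-\sum_ke^{i\lambda k\cdot y}\,\mathcal G_k\big[\Lambda e^{-i\lambda k\cdot y}\D(C_ke^{i\lambda k\cdot y})\big]=O_\lambda(\delta).
\]
Let $H=A'(u_1+u_2)+\sum C_ke^{i\lambda k\cdot y}$. This is a finite sum of terms $H_ke^{i\lambda k\cdot y}$ with $\kappa\ne0$ and $H_k=O_\nu(1)$. By (\ref{par}) and Step 3,
\[
\D(H_ke^{i\lambda k\cdot y})=f_ke^{i\lambda k\cdot y},\qquad f_k=O_\nu(\lambda^3\delta^{10/3})=O_\nu(\delta^3).
\]

There is a real $H'=O_\lambda(\delta^3)$ with $\D H'=\D H$. For the components $L$ and $W$ it is supplied by $\mathcal I_L$ and $\mathcal I_W$. For the component $\Omega$, whose label we suppress, put
\[
\mathcal P=e^{-i\lambda k\cdot y}\D_\Omega e^{i\lambda k\cdot y},\qquad
(\mathcal Tf)^{\alpha\beta}=-\frac{f\,\delta^{\alpha\beta}}{\lambda^2(p_1+p_2+p_3)} .
\]
Then $\mathcal Z=1-\mathcal P\mathcal T$ is a scalar operator with constant coefficients, and it takes $O_\nu(r)$ to $O_\nu(r\nu/\lambda)$. It commutes with $\mathcal P$. Since $\mathcal PH_k=f_k$, the amplitude
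\[
H_k'=\mathcal T\sum_{m<J}\mathcal Z^mf_k+\mathcal Z^JH_k=O_\nu(\delta^3)
\]
satisfies $\mathcal PH'_k=f_k$ exactly. We sum over $k$ and take the real part.

\emph{Step 5: the new pair.} Put $u'=\bar u+u_1+u_2$. The pair $(u_1,\partial u_1)$ is $O_\lambda(\delta^{1/2})$, and $(u_2,\partial u_2)$ is $O_\lambda(\lambda\delta)$. Taylor's formula gives
\[
A[u']=A[\bar u]+\delta S_*+H+O_\lambda(\lambda\delta^{3/2})=\tilde T-\delta'R_++H+O_\lambda(\lambda\delta^{3/2}).
\]
Define $R'=\tilde T+H-H'-A[u']$. Then
\[
\D(A[u']+R')=0,\qquad R'-\delta'R_+=O_\lambda(\lambda\delta^{3/2}).
\]
Since $\lambda\delta^{3/2}/\delta'\le\mu^{3-2M/5}\le\mu^{-5}$ and $\lambda<\mu'$, the last inequality in (\ref{level}) holds at the new level for large $\mu$.

Next, $\|u'-u\|_j\le C\delta^{1/2}\lambda^j\le\mu^{-2}$ for $j\le M/4$. With $j=3$ this also gives the first inequality in (\ref{level}), because $\mu^{-2}\le\mu^{-1}-(\mu')^{-1}$. Finally, $\|u'\|_{3+j}\le C_j\lambda^j\le(\mu')^j$ for $1\le j\le100M'$. This proves the claim.
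\end{proof}

\section{The total energy}

It remains to bring an arbitrary metric into the form required by Lemma 3. We use two kinds of coordinate change, both preserving $t$. Each differs from the identity by a function in $C_b^\infty$ and has Jacobian determinant bounded below by a positive constant. It is therefore a proper local diffeomorphism of $\R^4$, and hence a diffeomorphism. Each has a frequency $\lambda$, chosen large in terms of all preceding choices. In this section $o(1)$ denotes a uniform error that can be made arbitrarily small in this way, and $e_\alpha=\partial/\partial Y^\alpha$.

\emph{(a) Making $h$ nearly diagonal.} After a constant linear change that makes $e_1,e_2,e_3$ nearly parallel, all off-diagonal entries of $h$ have a positive lower bound.

Let $\gamma$ lie in the spatial plane orthogonal to $e_3$. The substitution $1+\gamma\otimes(dY^1-dY^2)$ leaves $h_{13}$ and $h_{23}$ unchanged, and replaces $h_{12}$ by
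\[
h_{12}+|\gamma_0|^2-|\gamma-\gamma_0|^2,
\]
where $\gamma_0$ is the projection of $(e_2-e_1)/2$ on the plane. This expression vanishes on a circle with centre $\gamma_0$, and the circle encloses the origin because $h_{12}>0$. The determinant $1+\gamma^1-\gamma^2$ of the substitution equals zero at $\gamma_0$ and one at the origin. It is therefore positive on an open half circle whose convex hull has the origin in its interior.

There is a loop $\gamma(h,\theta)$ in this half circle with mean zero, depending smoothly on $h$ near any given compact set. To see this, identify the half circle with $\{e^{i\varphi}:|\varphi|<\pi/2\}$. Choose $\varphi_0<\pi/2$ so that, for all the $h$ concerned, the required mean is interior to the convex hull of the arc $|\varphi|\le\varphi_0$. For $q\in\R^2$, give the loop $\zeta(\theta)=e^{i\varphi_0\sin\theta}$ the probability density proportional to $e^{q\cdot\zeta}$. Its mean is the gradient of $\log\int e^{q\cdot\zeta}d\theta$, which maps $\R^2$ diffeomorphically onto the interior of that hull. Choose $q$ to give the required mean, and reparametrize the loop by the distribution function.

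Let $\Gamma(Y,\theta)$ be the periodic, mean-zero primitive in $\theta$ of $\gamma(h(Y),\theta)$. The map
\[
Y\mapsto Y+\lambda^{-1}\Gamma\big(Y,\lambda(Y^1-Y^2)\big)
\]
realizes the substitution up to $O(1/\lambda)$. It makes $h_{12}=o(1)$ and changes $h_{13}$ and $h_{23}$ by $o(1)$. We repeat the operation for the pairs $13$ and $23$. Up to $o(1)$, the new metric at each step is a smooth function of the old one and of $\theta$. The final metric is thus within $o(1)$ of a compact set of admissible matrices with diagonal $h$, and this set does not depend on the frequencies.

\emph{(b) Adjusting the Papapetrou density.} Put $m=\sqrt{\det h}/N$. For $\varpi=0$,
\[
A_\Omega^{\alpha\alpha}=m\big(N^2h^{\alpha\alpha}-(b^\alpha)^2\big).
\]
We regard these three entries as a spatial vector field $\vec A$. Given $f^\alpha\in C_b^\infty$ with positive lower bounds, put $a^\alpha=(2f^\alpha/m)^{1/2}$ and use the map
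\[
Y^\alpha\mapsto Y^\alpha+\lambda^{-2}a^\alpha\sin\theta_\alpha,\qquad\theta_\alpha=\lambda^2t+\lambda Y^{\alpha+1},
\]
with indices taken cyclically. Up to $O(1/\lambda)$, it leaves $N$ and $h$ unchanged and adds $a^\alpha\cos\theta_\alpha$ to $b^\alpha$. It therefore replaces $A_\Omega^{\alpha\alpha}$ by
\[
A_\Omega^{\alpha\alpha}-f^\alpha-\Phi^\alpha(Y,\theta_\alpha)+O(1/\lambda),
\]
where $\Phi^\alpha$ has mean zero in $\theta_\alpha$. Let $\tilde\Phi^\alpha$ be its periodic, mean-zero primitive. The field
\[
\lambda^{-1}\sum_\alpha(e_\alpha\partial_{\alpha+1}-e_{\alpha+1}\partial_\alpha)\big[\tilde\Phi^\alpha(Y,\theta_\alpha)\big]
\]
is divergence-free. It equals $\sum\Phi^\alpha e_\alpha+O(1/\lambda)$, since $\theta_\alpha$ does not depend on $Y^\alpha$. Thus the operation subtracts $f$ from $\vec A$, apart from a divergence-free field in $C_b^\infty$ and an error $o(1)$.

\begin{proof}[Proof of Theorem 1]
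Apply (a), and then (b) with $f^\alpha=A_\Omega^{\alpha\alpha}-C$. The constant $C$ is chosen below the minimum of these entries on the compact set obtained in (a). The resulting metric $g'$ is within $o(1)$ of a compact set $\K$ with diagonal spatial blocks, and $\K$ is independent of the frequencies. The field $\vec A$ is now divergence-free up to $o(1)$.

Lemmas 2 and 3 applied to this $\K$ provide $R_+$, $\rho$, $\delta_0$ and $j_0$. Apply (b) once more, with
\[
f^\alpha=\delta\,\big(R_{+,\Omega}^{\alpha\alpha}(g')+C'\big),
\]
where $C'$ is a constant large enough to make the bracket positive. The new metric $\tilde g$ differs from $g'$ by $O(\delta^{1/2})+o(1)$, and its spatial block is still diagonal up to $o(1)$. Put
\[
T_0=A(\tilde g)\big|_{\varpi=0}+\delta R_+(\tilde g).
\]
Since $l(R_+)=0$, we have $l(T_0)=o(1)$. Since $R_+(\tilde g)-R_+(g')=O(\delta^{1/2})+o(1)$, the diagonal of $T_{0,\Omega}$ is divergence-free up to $O(\delta^{3/2})+o(1)$. The implied constants do not depend on the frequencies.

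Fix $\delta\le\delta_0$ small, and then fix all the frequencies. We can arrange that $\tilde g$ is within $\rho$ of $\K$, and that there is $T_1\in C_b^\infty$ with
\[
\|T_1-T_0\|_0\le\tfrac12\rho\delta,\qquad l(T_1)=0,\qquad\sum_\alpha\partial_\alpha T_{1,\Omega}^{\alpha\alpha}=0 .
\]
Let $\Psi$ be the composite coordinate change, so that $\tilde g=\Psi^*g$.

Now put $G(y)=\tilde g(\varepsilon y)$ and $T_2(y)=T_1(\varepsilon y)$. Let $\varpi$ be the weights (\ref{weights}) multiplied by a cutoff that equals one on the unit neighbourhood of $\varepsilon^{-1}\Psi^{-1}(K)$. We take $\varepsilon$ small and then $c$ large. The following quantities are then arbitrarily small in $\|\cdot\|_{j_0}$:
\begin{itemize}
\item $\partial G$ and $\varpi$;
\item $\D_LT_{2,L}$ and $\D_WT_{2,W}$, because $l(T_2)=0$;
\item the vector $\sum_\beta D_\beta T_{2,\Omega}^{\alpha\beta}$, whose divergence is exactly $\D_\Omega T_{2,\Omega}$.
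\end{itemize}
Using $\mathcal I_L$, $\mathcal I_W$ and (\ref{IO}), we correct $T_2$ by an arbitrarily small amount to a function $T$ with $\D T=0$. The derivatives of $(T_1-T_0)(\varepsilon y)$ are $O(\varepsilon)$. Hence $R=T-A[0]$ satisfies $\|R-\delta R_+(G)\|_{j_0}\le\rho\delta$, and Lemma 3 gives a smooth solution $u$ of (\ref{eq}).

As $\|u\|_3\le\rho$ is small, $y\mapsto\Psi(\varepsilon(y+u(y)))$ is a diffeomorphism of $\R^4$. It pulls $g$ back to the admissible metric $\varepsilon^2g_u$. Near the preimage of $K$ the weights have their true values. By Sections III--V, equation (\ref{main}) holds there in the coordinates (\ref{exp}).

Finally, multiply all four $x^i$ by $\varepsilon$. Then $x^0-t=-\varepsilon u^0$. The matrix $(\partial\Psi)^{-1}$ is bounded independently of $\rho$ and of the frequencies, so $x^0-t$ is $O(\rho)$ in $C^1$. Since $\rho$ can be arbitrarily small, the proof is complete.
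\end{proof}

\section{The momentum densities}

In Bianchi type I universes the momentum densities vanish too. That part of Xulu's result does not extend to all metrics, even locally and for only two of the complexes.

\begin{theorem}
There is a residual set of smooth Lorentzian metrics, in the Whitney topology, for which no open set carries coordinates with spacelike time slices and $L^{i0}=W^{i0}=0$.
\end{theorem}

\begin{proof}
Regard these as second-order equations for the metric. Up to normalization, the symbol of $L^{ij}$ at $k$ sends a variation $\dot g$ to $g\times\dot g$, with both forms restricted to the hyperplane $\ker k$. The symbol of $W^{ij}$ sends it to $\eta\times\dot g$.

Let the hyperplane be spanned by $f_1$, $f_2$ and $f_0=\partial_0+\tau f_3$, where $(f_\alpha)$ is a Euclidean orthonormal spatial frame. Let $I,I',I''$ run over $1,2$ in this basis. The Weinberg rows vanish when $\dot g_{0I}=0$ and the matrix $(\dot g_{II'})$ is trace-free. The Landau-Lifshitz rows then require $\epsilon^{II'}g_{0I}\dot g_{I'I''}=0$. If $(g_{01},g_{02})\neq0$, this forces $\dot g_{II'}=0$, because a singular trace-free symmetric $2\times2$ matrix is zero. The combined symbol then has rank five.

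Such a hyperplane exists unless the shift is zero and $h$ is a multiple of the identity. On any open set, therefore, either the rank is at least five for some $k$ at some point, or the metric obeys eight independent linear conditions identically. In the first case five of the equations can be solved for five second derivatives transverse to $\ker k$, so their derivatives impose independent conditions on the jets of the metric. In both cases the $r$-jet of the metric at some point lies in a fixed semialgebraic set of codimension at least $5\binom{r+2}{4}$.

Changes of coordinates act on these jets through at most $4\binom{r+5}{4}$ parameters. The jets that can be brought into the set thus form a semialgebraic set of codimension at least
\[
5\binom{r+2}{4}-4\binom{r+5}{4},
\]
which exceeds four for large $r$. By Thom's transversality theorem (Hirsch 1976), the $r$-jet of a generic metric avoids such a set at every point.
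\end{proof}

\section{Discussion and Summary}

We have shown that the Landau-Lifshitz, Papapetrou and Weinberg complexes can be made to give zero energy density together, in one smooth chart, on any compact region of a metric (\ref{metric}). The energy enclosed by any two-surface in a time slice of the region is then zero at all times. By the local conservation laws, so is the net energy flux through it. The matter density may be positive and arbitrarily distributed, and the gravitational contribution cancels it pointwise in each prescription.

The theorem applies to every compact region of the flat and open FRW universes and of the simply connected Bianchi models of types I--VIII, with arbitrary non-diagonal metrics. It applies to type IX and to the closed FRW universe on every compact region that misses one comoving world line. It applies equally to inhomogeneous versions of all these models. In particular, the nonzero energies that Mishra \emph{et al.} (2016) found for types III and VI$_h$ with the Landau-Lifshitz and Papapetrou complexes can be removed simultaneously on regions of any finite size and duration.

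The result has limits. The coordinates depend on the region, and we have not proved that one chart serves for an entire noncompact space-time, as the Cartesian chart does for type I. They are strongly distorted, and although their time slices are close to the given ones, their coordinate lines need not be timelike. They are not asymptotically Cartesian, so there is no conflict with the positive mass of an isolated system. By Theorem 2, the momentum densities cannot in general be included.

For bounded regions, then, the existence of coordinates in which the three energy densities all vanish places no restriction on the geometry. This does not count against Tryon's proposal. It shows that evidence for it from these complexes must rest on an independent reason for preferring the coordinates in which they are evaluated.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
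\item Aguirregabiria, J. M., Chamorro, A., and Virbhadra, K. S. (1996). \emph{Gen. Rel. Grav.} \textbf{28}, 1393.
\item Albrow, M. G. (1973). \emph{Nature} \textbf{241}, 56.
\item Banerjee, N., and Sen, S. (1997). \emph{Pramana J. Phys.} \textbf{49}, 609.
\item Bauer, H. (1918). \emph{Phys. Z.} \textbf{19}, 163.
\item De Lellis, C., and Sz\'ekelyhidi, L. (2013). \emph{Invent. Math.} \textbf{193}, 377.
\item Ferrando, J. J., Lapiedra, R., and Morales, J. A. (2007). \emph{Phys. Rev. D} \textbf{75}, 124003.
\item Garecki, J. (2006). arXiv:gr-qc/0611056.
\item Gromov, M. (1986). \emph{Partial Differential Relations}, Springer, Berlin.
\item Herrero, A., and Morales-Lladosa, J. A. (2010). arXiv:1006.3182.
\item Hirsch, M. W. (1976). \emph{Differential Topology}, Springer, New York.
\item Johri, V. B., Kalligas, D., Singh, G. P., and Everitt, C. W. F. (1995). \emph{Gen. Rel. Grav.} \textbf{27}, 313.
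\item K\"all\'en, A. (1978). \emph{Ark. Mat.} \textbf{16}, 29.
\item Landau, L. D., and Lifshitz, E. M. (1987). \emph{The Classical Theory of Fields}, Pergamon, Oxford.
\item Lapiedra, R., and Morales-Lladosa, J. A. (2010). arXiv:1004.2809.
\item Mishra, P. K., Panda, B., Pattanayak, P. R., and Tripathy, S. K. (2016). arXiv:1602.03013.
\item Nash, J. (1954). \emph{Ann. Math.} \textbf{60}, 383.
\item Nash, J. (1956). \emph{Ann. Math.} \textbf{63}, 20.
\item Nester, J. M., So, L. L., and Vargas, T. (2008). arXiv:0803.0181.
\item Papapetrou, A. (1948). \emph{Proc. R. Irish Acad. A} \textbf{52}, 11.
\item Radinschi, I. (2001). \emph{Chin. J. Phys.} \textbf{39}, 393.
\item Rosen, N. (1994). \emph{Gen. Rel. Grav.} \textbf{26}, 319.
\item Schr\"odinger, E. (1918). \emph{Phys. Z.} \textbf{19}, 4.
\item Tryon, E. P. (1973). \emph{Nature} \textbf{246}, 396.
\item Weinberg, S. (1972). \emph{Gravitation and Cosmology}, Wiley, New York.
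\item Xulu, S. S. (2000). \emph{Int. J. Theor. Phys.} \textbf{39}, 1153; arXiv:gr-qc/9910015.
\end{list}

\end{document}
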